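\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\mathit{Tr}}\newcommand{\Div}{\mathit{Div}}
\newcommand{\Sf}{\mathit{Sf}}\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\minD}{\mathit{minD}}\newcommand{\anT}{\mathit{anT}}
\newcommand{\anI}{\mathit{anI}}\newcommand{\eanI}{\mathit{eanI}}
\newcommand{\aenI}{\mathit{aenI}}\newcommand{\onI}{\mathit{onI}}
\newcommand{\sanF}{\mathit{sanF}}\newcommand{\anF}{\mathit{anF}}
\newcommand{\snF}{\mathit{snF}}\newcommand{\nF}{\mathit{nF}}
\newcommand{\onF}{\mathit{onF}}
\newcommand{\DL}{\mathbf{0}}\newcommand{\LL}{\bot}\newcommand{\BL}{\mathbf{B}}
\newcommand{\Stop}{\mathsf{Stop}}\newcommand{\Run}{\mathsf{Run}}
\newcommand{\pp}{\parallel}\newcommand{\no}{{-}}
\newcommand{\sdoteq}{\doteq_{\mathrm s}}

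\title{All Linear-Time Congruences without Action Prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valmari proved that CFFD-equivalence on labelled transition systems (LTSs) implies exactly 40 congruences with respect to action prefix, hiding, relational renaming, and parallel composition. We remove action prefix from the assumptions and list all congruences for the other three operators. There are 523 of them, and 3289 if initial stability may also be observed. For finite LTSs the numbers are 111 and 574. They are described uniformly by descending chains of lists of semantic sets. The set of operators is optimal: if any of the three is dropped, or if renaming must be functional, there are infinitely many congruences, even in the presence of action prefix. For parallel composition and hiding alone, we determine the alphabet-preserving congruences up to one kind of information, the refusal of actions that would complete a divergence trace.
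\end{abstract}

\noindent\emph{Keywords:} process algebra; congruence; divergence; compositional verification

\section{Introduction}

In compositional verification, components are renamed, put in parallel, and partly hidden, and each intermediate result is replaced by a smaller equivalent LTS. We call renaming, parallel composition, and hiding the \emph{static} operators. The method is sound if the equivalence is a congruence for them, and weaker congruences permit more reduction. It is therefore useful to know all congruences that one can choose from.

Valmari~\cite{Val13} gave such a list for the linear-time region, which consists of the congruences implied by CFFD-equivalence ``$\doteq$''. It has 40 members. His notion of congruence, however, also involves action prefix, which has no role in the method above. He noted that this matters: without prefix, all LTSs that can diverge initially may be identified. His proofs use prefix to keep an LTS switched off until it is needed. The static operators cannot do that to an LTS that diverges at once.

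Later, Valmari~\cite{Val20} surveyed the region below fair testing with a smaller set of operators. He also developed a theory of initial stability and applied it to the CFFD region, whose top then becomes the stability-preserving variant ``$\sdoteq$''. Individual weakest congruences for parallel composition and hiding were found in~\cite{Val95,PuV99,Puh01}, and weakest precongruences for similar operators in~\cite{vGl10}. Hierarchy results for the larger operator set of CSP are in~\cite{Ros10}. We know of no list for the CFFD region that does without prefix.

This paper gives that list. As a result, the number of congruences is known for every subset of the four operators.

\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{all LTSs} & \multicolumn{2}{c}{finite LTSs}\\
congruences implied by & $\doteq$ & $\sdoteq$ & $\doteq$ & $\sdoteq$\\\hline
all four operators & 40 & 79 & 20 & 39\\
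the three static operators & \textbf{523} & \textbf{3289} & \textbf{111} & \textbf{574}\\
any other subset & \multicolumn{4}{c}{\textbf{infinitely many}}
\end{tabular}
\end{center}

The first row is the setting of~\cite{Val13,Val20}. We obtain it as a special case and do not use it in the proofs. We also prove that the listed equivalences are congruences, a part that~\cite{Val13} omits.

The large numbers have a simple source. LTSs fall into four levels according to how thoroughly they diverge, and no static operator lowers the level. A congruence may therefore forget more at each successive level. We show that it has no other freedom.

The last row shows that no finite list exists for parallel composition and hiding alone. Theorem~\ref{T:two} nevertheless confines each alphabet-preserving congruence for these two operators between two explicit equivalences. These differ only on refusals of actions that would complete a divergence trace. We do not list the congruences inside that gap.

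Several ingredients are borrowed. All semantic sets except $\onF$ and $\onI$ are from~\cite{Val13} and its predecessors. So is the strategy of amplifying one ignored difference until every LTS can be brought to a normal form. Our testers are a nondeterministic version of the state operator~\cite{BB88,vGl10}, and related constructions occur in~\cite{Val15}. The separation of stable from unstable LTSs follows the idea of~\cite{Val20}.

Section~\ref{S:def} contains the definitions, and Section~\ref{S:list} describes the congruences. Sections~\ref{S:add} and~\ref{S:Sigma} prove that no others preserve the alphabet. Sections~\ref{S:noSigma} and~\ref{S:stab} treat alphabets and initial stability. Section~\ref{S:count} does the counting, Section~\ref{S:missing} shows that no operator can be spared, and Section~\ref{S:concl} concludes.

\section{Basic Definitions}\label{S:def}

An \emph{LTS} $L=(S,\Sigma,\Delta,\hat s)$ has states $S$, an alphabet $\Sigma=\Sigma(L)$ that does not contain the invisible action $\tau$, transitions $\Delta\subseteq S\times(\Sigma\cup\{\tau\})\times S$, and an initial state $\hat s$. It is \emph{finite} if $S$ and $\Sigma$ are. As in~\cite{Val13}, fresh actions are always available. The operators are the following.
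\begin{itemize}
\item \emph{Action prefix} $a.L$ adds $a$ to the alphabet, and adds a new initial state with an $a$-transition to $\hat s$.
\item \emph{Hiding} $L\setminus A$ removes $A$ from the alphabet and turns the labels in $A$ into $\tau$.
\item \emph{Renaming} $L\Phi$, for a relation $\Phi$ on visible actions, replaces $a$ by every $b$ with $(a,b)\in\Phi$, both in the alphabet and on transitions. Actions outside the domain of $\Phi$ are unchanged. It is \emph{functional} if $\Phi$ is a function.
\item \emph{Parallel composition} $L\pp K$ has the union of the alphabets. It synchronizes the common actions and interleaves the other actions and $\tau$.
\end{itemize}
A \emph{static congruence} is an equivalence that is preserved by the last three.

A state is \emph{stable} if it has no $\tau$-transition, and an LTS is stable if its initial state is. $\Tr(L)$ and $\Inf(L)$ are the sets of finite and infinite sequences of visible actions that $L$ can execute. $\Div(L)$ contains the traces after which $L$ can execute infinitely many $\tau$'s. We call them \emph{divergent}. $\Sf(L)$ contains the pairs $(\sigma,A)$ with $A\subseteq\Sigma$ such that $\sigma$ leads to a stable state that enables no action of $A$. The elements of these four sets are the \emph{observations} of $L$. Every trace is divergent or leads to a stable state.

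We write $L\doteq L'$ if $L$ and $L'$ have the same alphabet and observations. We write $L\sdoteq L'$ if, in addition, both or neither are stable.

Prefixes are always finite, and a finite sequence is a prefix of itself. A \emph{limit} of $L$ is an infinite sequence all of whose prefixes are traces. Let $D_\sigma=\{a\mid\sigma a\in\Div(L)\}$. We use the following derived sets.
\begin{center}
\begin{tabular}{ll}
$\minD$ & divergent traces with no divergent proper prefix\\
$\anT$, $\anI$ & traces, and infinite traces, with no divergent prefix\\
$\eanI$ & infinite traces with finitely many divergent prefixes\\
$\aenI$ & infinite traces with infinitely many nondivergent prefixes\\
$\onI$ & infinite traces with at least one nondivergent prefix\\
$\anF$, $\nF$ & $(\sigma,A)\in\Sf$ with $\sigma\in\anT$, and with $\sigma\notin\Div$, respectively\\
$\sanF$, $\snF$ & the elements of $\anF$, and of $\nF$, with $A\cap D_\sigma=\emptyset$\\
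$\onF$ & $(\sigma,A)\in\Sf$ where $\sigma$ has at least one nondivergent prefix
\end{tabular}
\end{center}

$\Stop(A)$ and $\Run(A)$ have the alphabet $A$ and one state. The former has no transitions, and the latter has a loop for each $a\in A$. The LTS $L\sqcap K$ starts with a $\tau$-step to $L$ or to $K$, and similarly for larger families. We use $\sqcap$ only to describe LTSs, never as a context. The \emph{deadlock} is $\DL=\Stop(\emptyset)$, the \emph{livelock} $\LL$ is a single $\tau$-loop, and the \emph{bothlock} is $\BL=\DL\sqcap\LL$. Both $L\pp\BL$ and $L\pp\LL$ have the traces and infinite traces of $L$, and all their traces are divergent. The former has the stable failures of $L$, and the latter has none.

The \emph{level} of $L$ is
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
0 & if $\varepsilon\notin\Div(L)$, & 2 & if $\Div(L)=\Tr(L)$ and $\Sf(L)\neq\emptyset$,\\
1 & if $\varepsilon\in\Div(L)$ and $\Div(L)\neq\Tr(L)$, & 3 & if $\Sf(L)=\emptyset$.
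\end{tabular}
\end{center}

A \emph{tester} from $\Gamma$ to $\Sigma$ is a rooted graph $T$ with edge labels $x/y$, where $x\in\Gamma\cup\{\tau\}$ and $y\in\Sigma\cup\{\tau\}$. A path \emph{reads} its visible $x$'s and \emph{writes} its visible $y$'s. If $\Sigma(L)=\Gamma$, then $T[L]$ has the alphabet $\Sigma$, and its states are pairs of a node of $T$ and a state of $L$, initially the root and $\hat s$. In it, $L$ takes its $\tau$-transitions alone, $T$ takes an edge $\tau/y$ alone, and $T$ takes an edge $b/y$ together with a $b$-transition of $L$. In the last two cases the label is $y$. A tester is \emph{plain} if every edge has $x=\tau$ or $y=\tau$. A \emph{looping node} is a node with a $\tau/\tau$-loop.

\begin{lemma}\label{L:tester}
Up to isomorphism, each of $L\pp K$, $L\setminus A$, and $L\Phi$ is $T[L]$ for a tester that depends on $L$ only via $\Sigma(L)$. Conversely, $T[L]$ can be built from $L$ with static operators. If $T$ is plain and $\Gamma\cap\Sigma=\emptyset$, then parallel composition and hiding suffice.
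\end{lemma}
\begin{proof}
Hiding and renaming are one-node testers. For $L\pp K$, label each $a$-transition of $K$ with $a/a$ if $a\in\Sigma(L)$ and with $\tau/a$ otherwise. Add a $b/b$-loop at every node for each $b\in\Sigma(L)\setminus\Sigma(K)$.

Conversely, regard $T$ as an LTS whose alphabet consists of all possible labels other than $\tau/\tau$, taken as fresh actions. Rename each action $b$ of $L$ to all $b/y$, compose with $T$, hide every $b/\tau$, and rename every $x/a$ to $a$. In the plain case regard $T$ as an LTS over $\Gamma\cup\Sigma$ and take $(T\pp L)\setminus\Gamma$.
\end{proof}

Suppose that a path from the root reads $\rho\in\Tr(L)$ and writes $\sigma$. Then
\begin{equation}\label{E:star}
\sigma\in\Tr(T[L]),\qquad\text{and}\qquad\rho\in\Div(L)\ \Rightarrow\ \sigma\in\Div(T[L]).
\end{equation}
Also, $T[L]$ can be stable only when $L$ is in a stable state. Hence \emph{testers never lower the level}.

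\section{The Congruences}\label{S:list}

In this section we describe the alphabet-preserving static congruences implied by ``$\doteq$'' and prove that they are distinct congruences.

\subsection{Profiles}

A \emph{profile} is a triple $\pi=(d,f,i)$ that names a list of semantic sets. Its components come from the following partial orders, in which only $\anF$ and $\snF$ are incomparable:
\begin{align*}
d:&\quad \no<\minD<\Div\\
f:&\quad \no<\sanF<\anF,\ \snF<\anF{+}\snF<\nF<\onF<\Sf\\
i:&\quad \no<\Tr<\aenI<\onI<\Inf
\end{align*}
The value $\no$ names nothing. The value $\minD$ also names $\anT$ and $\anI$, and the value $\Div$ also names $\eanI$. Each of $\aenI$, $\onI$, and $\Inf$ also names $\Tr$. Only the following triples are profiles:
\begin{itemize}
\item $d=\no$, $f\in\{\no,\Sf\}$, and $i\in\{\no,\Tr,\Inf\}$, called the \emph{base} profiles;
\item $d=\minD$, $f\in\{\no,\sanF,\anF,\Sf\}$, and $i\in\{\no,\Tr,\Inf\}$;
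\item $d=\Div$, any $f$, and $i\neq\no$.
\end{itemize}
A profile is \emph{classical} if $f\ne\onF$ and $i\ne\onI$. There are $6+12+21=39$ classical profiles, and they correspond to the alphabet-preserving congruences of~\cite{Val13}. A profile is \emph{inner} if $d=\Div$ and $f\in\{\no,\snF,\nF,\onF,\Sf\}$.

Two LTSs \emph{agree on} $\pi$ if they have the same alphabet and the same sets named by $\pi$. We order profiles componentwise. If $\pi\geq\pi'$, then the sets of $\pi$ determine those of $\pi'$, so agreement on $\pi$ implies agreement on $\pi'$.

\begin{lemma}\label{L:profile}
Agreement on any profile is a static congruence. If the profile is classical, then agreement is also preserved by action prefix, and for a fresh $c$, the LTSs $L$ and $L'$ agree if and only if $c.L$ and $c.L'$ do.
\end{lemma}
\begin{proof}
Let $L$ and $L'$ agree on $\pi$, let $T$ be a tester, and let $X$ be a set of $\pi$. Take an execution of $T[L]$ that exhibits an element of $X(T[L])$. It follows a path of $T$, and we call what this path reads the \emph{input}. By symmetry it suffices to transfer the element to $T[L']$.

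For $\Tr$ and $\Inf$, the input is in $\Tr(L)$ or $\Inf(L)$, so $T[L']$ can follow the same path.

Let $X=\Div$, with the element $\sigma$. If the input so far is divergent at some point after $\sigma$ has been written, then \eqref{E:star} gives $\sigma\in\Div(T[L'])$. Otherwise the path is infinite and its input is in $\Tr(L)$ or $\eanI(L)$. Then $T[L']$ can follow it.

Let $X=\minD$. If the input has a divergent prefix, the shortest one is in $\minD(L)=\minD(L')$. By \eqref{E:star} and minimality, all of $\sigma$ has been written when that prefix has been read, so $\sigma\in\Div(T[L'])$. Otherwise the path is infinite and its input is in $\anT(L)$ or $\anI(L)$, with the same conclusion. Thus $\minD(T[L])\subseteq\Div(T[L'])$ and vice versa, which makes the two $\minD$ sets equal.

For the remaining sets, whether an observation belongs to $X$ depends only on the $d$-component, which has been dealt with. So it suffices to show that the element is an observation of $T[L']$. For $\anT$ and $\anI$, the input has no divergent prefix, by \eqref{E:star}. For $\eanI$, $\aenI$, and $\onI$, the input is finite or, by \eqref{E:star}, belongs to $X(L)$. In each case $T[L']$ can follow the path.

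Finally, let the element be a failure $(\sigma,A)$, exhibited at the node $t$ with the input $\rho$. Let $R$ be the set of those $b\in\Gamma$ for which $t$ has an edge $b/y$ with $y\in A\cup\{\tau\}$. Then $(\rho,R)\in\Sf(L)$. By \eqref{E:star}, each prefix of $\rho$ read at a point where the output is nondivergent is itself nondivergent. Moreover, if $b\in R$ and $\rho b\in\Div(L)$, then $\sigma$ or some $\sigma a$ with $a\in A$ is divergent. Hence $(\rho,R)\in X(L)=X(L')$. A stable state of $L'$ that refuses $R$ after $\rho$, paired with $t$, shows that $(\sigma,A)\in\Sf(T[L'])$.

Each classical set of $a.L$ arises from the same set of $L$ by putting $a$ in front, allowing $a$ in refusals if $a\notin\Sigma(L)$, and adding elements with the empty trace that depend only on the alphabet. This gives the claim on prefix. The converse follows from $(c.L)\setminus\{c\}\doteq L$.
\end{proof}

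Table~\ref{B:sep} separates the profiles. In it all alphabets are $\{a,b\}$, the LTS $a^\omega$ is a single $a$-loop, and
\[
U=\DL\sqcap\LL\sqcap b.\DL,\qquad
W_S=U\sqcap\mathop{\sqcap}_{n\geq0}a^n.\DL\sqcap\mathop{\sqcap}_{n\in S}a^n.\LL .
\]
The last column shows what the right LTS has in addition to the observations of the left one. It shows that \emph{the pair on row $x$ disagrees on a profile if and only if the corresponding component is at least $x$}.

\begin{table}[ht]
\caption{Separating pairs}\label{B:sep}
\centering\smallskip
\begin{tabular}{l|l|l|l}
$x$ & left & right & difference\\\hline
$\minD$ & $\DL$ & $\BL$ & divergence $\varepsilon$\\
$\Div$ & $U\sqcap a.\DL$ & $U\sqcap a.\BL$ & divergence $a$\\
$\sanF$ & $a.\DL$ & $a.\DL\sqcap\DL$ & $(\varepsilon,A)$ with $a\in A$\\
$\anF$ & $a.\LL$ & $a.\LL\sqcap\DL$ & $(\varepsilon,A)$ with $a\in A$\\
$\snF$ & $U\sqcap a.a.\DL$ & $U\sqcap a.(a.\DL\sqcap\DL)$ & $(a,A)$ with $a\in A$\\
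$\nF$ & $U\sqcap a.a.\LL$ & $U\sqcap a.(a.\LL\sqcap\DL)$ & $(a,A)$ with $a\in A$\\
$\onF$ & $U\sqcap a.a.\LL$ & $U\sqcap a.a.\BL$ & all $(aa,A)$\\
$\Sf$ & $U\sqcap a.\LL$ & $U\sqcap a.\BL$ & all $(a,A)$\\
$\Tr$ & $U$ & $U\sqcap a.\LL$ & divergent trace $a$\\
$\aenI$ & $W_{2\mathbb N}$ & $W_{2\mathbb N}\sqcap a^\omega$ & infinite trace $a^\omega$\\
$\onI$ & $W_{\mathbb N\setminus\{1\}}$ & $W_{\mathbb N\setminus\{1\}}\sqcap a^\omega$ & infinite trace $a^\omega$\\
$\Inf$ & $W_{\mathbb N}$ & $W_{\mathbb N}\sqcap a^\omega$ & infinite trace $a^\omega$
\end{tabular}
\end{table}

\begin{lemma}\label{L:sep}
Let $\pi\not\geq\pi'$. Assume that $j=0$ and both profiles are classical, or $j=1$ and $\pi'$ is inner or base, or $j=2$ and both are base. Then there are two LTSs of level $j$ that agree on $\pi$ but not on $\pi'$.
\end{lemma}
\begin{proof}
Some row $x$ of Table~\ref{B:sep} is at most the corresponding component of $\pi'$ but not of $\pi$. If $j=0$, prefix its pair with a fresh action. If $j\geq1$, we may take $x$ to be a component of $\pi'$, and then its pair has level 1. If $j=2$, compose the pair with $\BL$, which does not affect base profiles.
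\end{proof}

\subsection{Schemes}

A \emph{scheme} is a chain of profiles $\pi_0\geq\pi_1\geq\pi_2\geq\pi_3$ such that
\begin{enumerate}
\item $\pi_0$ is classical, and if it is base, then $\pi_0=\pi_1$;
\item $\pi_1$ is inner or equal to $\pi_2$;
\item $\pi_2$ and $\pi_3$ are base and have the same $f$, and if that $f$ is $\no$, then $\pi_2=\pi_3$.
\end{enumerate}
The \emph{relation of the scheme} holds between $L$ and $L'$ if and only if they agree on $\pi_j$, where $j$ is the smaller of their levels.

For instance, $\pi_0=\pi_1=\pi_2=(\no,\Sf,\Inf)$ and $\pi_3=(\no,\Sf,\no)$ compare the stable failures, and compare traces and infinite traces only if there is a stable failure.

\begin{theorem}\label{T:main}
The static congruences that are implied by ``$\doteq$'' and preserve $\Sigma$ are precisely the relations of schemes. Different schemes have different relations.
\end{theorem}

\begin{proof}[Proof, except for completeness]
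Suppose that $L$ and $L'$ have the levels $j<k$ and agree on $\pi_j$. If $j=0$, then $\pi_0$ must be base. If $j=1$, then $\pi_1$ cannot be inner. So in all cases $\pi_j=\pi_2$. If $k=3$, then only $L$ has stable failures, so $\pi_2$ has $f=\no$ and $\pi_2=\pi_3$. Thus $\pi_j=\pi_k$.

Consequently, two LTSs are related if and only if their levels have the same profile and they agree on it. This is an equivalence implied by ``$\doteq$''. If $L$ and $L'$ agree on $\pi_j$, then so do $T[L]$ and $T[L']$, by Lemma~\ref{L:profile}. Testers do not lower levels and the chain descends, so the relation is a static congruence.

By Lemma~\ref{L:sep}, the relation determines $\pi_0$, $\pi_1$, and $\pi_2$. The pairs on rows $\Tr$ and $\Inf$, composed with $\LL$, determine the $i$ of $\pi_3$.
\end{proof}

\section{Adding Behaviour to an LTS}\label{S:add}

In this and the next section, \emph{``$\cong$'' is a congruence for parallel composition and hiding that is implied by ``$\doteq$'' and preserves $\Sigma$}. We say explicitly when renaming is needed. Here we show how one difference that ``$\cong$'' ignores lets us add observations to an arbitrary LTS of the same level.

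A \emph{$j$-pair} consists of LTSs $M\cong N$ of level $j$ that have a \emph{rest trace} $\kappa$ in the following sense. If $j=0$ or $j=3$, then $\kappa=\varepsilon$. If $j=1$, then $\kappa$ is a nondivergent trace of both. If $j=2$, then $(\kappa,\emptyset)$ is a stable failure of both. Let $\Gamma$ be their alphabet. A sequence is \emph{calm} if it is in neither $\Div(M)$ nor $\Div(N)$.

Each row of Table~\ref{B:add} specifies a \emph{witness}, which is an observation of $N$ but not of $M$, and some additions to an LTS $P$. The last column refers to the sets of $P$, and $A$ ranges over the subsets of $\Sigma(P)$. Rows $\Tr$ and $\Inf$ are used for all $j$, row $\Div$ for $j=0$, and the others for $j\leq1$.

\begin{table}[ht]
\caption{Witnesses and additions}\label{B:add}
\centering\smallskip\small
\begin{tabular}{l|p{5.1cm}|p{7cm}}
row & witness & added to $P$\\\hline
$\Tr$ & trace $\rho$ & all finite extensions of elements of $\minD$ as divergent traces, and all infinite extensions as infinite traces\\
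$\Div$ & divergence $\rho$, where $\rho\in\Tr(M)$ & all of $\Tr\setminus\anT$ as divergences\\\hline
$\Inf$ & infinite trace $\xi$ & limits whose prefixes are all divergent\\
$\onI$ & $\xi$ with a calm prefix & limits with almost all prefixes divergent\\
$\aenI$ & $\xi$ with infinitely many calm prefixes & limits with infinitely many divergent prefixes\\\hline
$\Sf$ & failure $(\rho,R)$ & $(\sigma,A)$, if all prefixes of $\sigma$ are divergent\\
$\onF$ & $(\rho,R)$, some prefix of $\rho$ calm & $(\sigma,A)$, if $\sigma\in\Div$\\
$\snF$ & $(\rho,R)$, $\rho$ and $\rho b$ calm for all $b\in R$ & $(\sigma,A)$, if $\sigma\in\Tr\setminus\anT$\\
$\sanF$ & as for $\snF$, all prefixes of $\rho$ calm & $(\sigma,A)$, if $\sigma\in\Tr$\\\hline
$\nF$ & $(\rho,R)$, $\rho$ calm & $(\sigma,A)$, if $(\sigma,A\setminus D_\sigma)\in\Sf$ and $\sigma\notin\anT$\\
$\anF$ & $(\rho,R)$, all prefixes of $\rho$ calm & $(\sigma,A)$, if $(\sigma,A\setminus D_\sigma)\in\Sf$
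\end{tabular}
\end{table}

\begin{lemma}\label{L:add}
Let a $j$-pair have a witness for some row, and let $P$ have level $j$. There is a tester $T$ such that $T[M]\doteq P$, and the observations of $T[N]$ are those of $P$ together with the additions of the row. Except on rows $\nF$ and $\anF$, the tester is plain.
\end{lemma}
\begin{proof}
The tester contains a copy of $P$ in which each label $y$ has become $\tau/y$. Its root has $\tau/\tau$-edges to a family of \emph{probes}, which are finite or infinite paths with labels of the forms $b/\tau$ and $\tau/a$.

Consider a node at which $\rho'$ has been read and $\sigma'$ written. It is \emph{safe} if $\sigma'\in\Div(P)$, or if $\sigma'\in\Tr(P)$ and $\rho'$ is calm. To \emph{guard} a safe node, give it a $\tau/\tau$-loop if $\sigma'\in\Div(P)$. Otherwise give it a $\tau/\tau$-edge into the copy of $P$, to some state that $\sigma'$ leads to.

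A guarded node is never stable, and divergence at it is possible only if $\sigma'\in\Div(P)$. If the copy of $P$ is entered via a guard, then $M$ or $N$ is left at a calm trace, so it makes only finitely many further steps. Therefore, \emph{guarded nodes contribute only observations of $P$, except by an execution that follows an infinite probe for ever}. All probe nodes below are safe, and all are guarded except the last node of a finite probe.

One probe is always present. It reads $\kappa$ and then enters the copy of $P$ at its initial state. It is safe because $\kappa=\varepsilon$ is calm or $\varepsilon\in\Div(P)$. With either $M$ or $N$ it yields exactly the observations of $P$. For $j\leq1$ this holds because $\kappa$ is calm. For $j\geq2$ all traces of $P$ are divergent anyway, and for $j=2$ both $M$ and $N$ can become stable after $\kappa$. The other probes depend on the row.

\emph{Rows $\Tr$ and $\Div$.} For each $\sigma\in\minD(P)$, a probe writes $\sigma$ and then reads $\rho$. It is safe because $\varepsilon$ is calm or $\sigma=\varepsilon$. On row $\Tr$, its last node has a $\tau/y$-loop for every $y\in\Sigma(P)\cup\{\tau\}$. This node is reachable with $N$ but not with $M$. On row $\Div$, its last node has $\tau/\tau$-edges to all states of the copy of $P$ that $\sigma$ leads to. With $M$ this adds nothing, as $\rho\notin\Div(M)$. With $N$ it makes every trace of $P$ that extends $\sigma$ divergent.

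\emph{Rows $\Inf$, $\onI$, and $\aenI$.} For each limit $\eta$ to be added, a probe reads $\xi$ and writes $\eta$. On row $\Inf$ it alternates reading and writing. On the other two rows it first reads the shortest calm prefix of $\xi$. This is safe because that prefix is $\varepsilon$ or $\varepsilon\in\Div(P)$. On row $\onI$ it then writes $\eta$ up to a point from which all prefixes are divergent, and alternates from there. On row $\aenI$ it writes $\eta$, and at each divergent prefix it reads on to the next calm prefix of $\xi$. The whole probe can be followed with $N$ but not with $M$.

\emph{The failure rows.} For each relevant $\sigma$, a probe reads $\rho$ and writes $\sigma$, in the following safe order.
\begin{itemize}
\item On rows $\Sf$, $\sanF$, and $\anF$: read $\rho$, then write $\sigma$.
\item On row $\onF$: read the shortest calm prefix of $\rho$, write $\sigma$, and read the rest of $\rho$.
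\item On rows $\snF$ and $\nF$: write the shortest divergent prefix of $\sigma$, read $\rho$, and write the rest of $\sigma$.
\end{itemize}

On rows $\Sf$, $\onF$, $\snF$, and $\sanF$, the last node has a $b/\tau$-edge to a new guarded node for each $b\in R$. These nodes are safe because $\sigma\in\Div(P)$ or $\rho b$ is calm. Every stable state of $M$ after $\rho$ enables some $b\in R$, so with $M$ the last node is never stable. With $N$ it can be a deadlock, which adds every $(\sigma,A)$.

On rows $\nF$ and $\anF$, we use one probe for each $\sigma$ and each stable state $s$ of $P$ that $\sigma$ leads to. For each transition $(s,a,s')$ with $a\notin D_\sigma$, the last node has a $\tau/a$-edge to $s'$ in the copy of $P$. This is harmless because $\rho$ is calm. For each $a\in D_\sigma$ enabled at $s$ and each $b\in R$, the last node has a $b/a$-edge to a looping node. This is harmless because $\sigma a\in\Div(P)$. With $M$, every stable state at the last node enables exactly what $s$ enables. With $N$ there is also a stable state that enables only the actions of $s$ outside $D_\sigma$. This gives the stated additions.
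\end{proof}

If ``$\cong$'' is a static congruence, we conclude that $P\cong T[N]$. We say that the row \emph{can be applied} to $P$. Without renaming, Lemma~\ref{L:tester} gives the same conclusion for plain testers when $\Sigma(P)\cap\Gamma=\emptyset$. The next lemma removes this restriction.

\begin{lemma}\label{L:move}
Let a $j$-pair have a witness for a row other than $\nF$ and $\anF$, and other than $\Tr$ if $j=1$. Then the row can be applied to every $P$ of level $j$, even without renaming.
\end{lemma}
\begin{proof}
Rows $\Sf$ and $\Inf$ add nothing when $j=0$, so we may exclude those cases. Take the left LTS on the row of the same name in Table~\ref{B:sep}. Bring it to level $j$, if it is not there, by a fresh prefix or by composing it with $\BL$ or $\LL$. Choose all its actions outside $\Gamma\cup\Sigma(P)$, and call it $M'$.

The row can be applied to $M'$, giving $M'\cong N'$. The additions include the difference shown in Table~\ref{B:sep}, preceded by the fresh prefix if one was used. Only rows $\Tr$ and $\Div$ change traces or divergences, and on them the rest trace $\varepsilon$ remains valid. So $(M',N')$ is a $j$-pair, and that difference is a witness for the same row. Its alphabet is disjoint from $\Sigma(P)$.
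\end{proof}

\section{When the Alphabet Is Preserved}\label{S:Sigma}

In this section we prove the following theorem and use it to finish the proof of Theorem~\ref{T:main}. Let $\pi^+$ be obtained from $\pi$ by replacing the failure component $\sanF$ by $\anF$, and the failure component $\snF$ or $\anF{+}\snF$ by $\nF$.

\begin{theorem}\label{T:two}
Let ``$\cong$'' be a congruence for parallel composition and hiding that is implied by ``$\doteq$'' and preserves $\Sigma$. There are profiles $\pi_0,\dots,\pi_3$ that satisfy conditions 1 to 3 of a scheme and have the following property. If $j$ is the smaller of the levels of $L$ and $L'$, then
\[
L,L'\text{ agree on }\pi_j^+\quad\Longrightarrow\quad L\cong L'\quad\Longrightarrow\quad L,L'\text{ agree on }\pi_j .
\]
If ``$\cong$'' is also a congruence for renaming, then $\pi_j^+$ may be replaced by $\pi_j$.
\end{theorem}

We say that a semantic set is \emph{kept} at level $j$ if it is the same for any two related LTSs of level $j$. The profile $\pi_j$ will name kept sets, which gives the second implication. For the first, we apply rows of Table~\ref{B:add} to an arbitrary $P$ until its observations are determined by its alphabet and the sets of the profile. Two LTSs that agree on the profile then have normal forms that are related by ``$\doteq$'', so they are related by ``$\cong$''.

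\subsection{When every trace is divergent}

Suppose first that ``$\cong$'' does not preserve $\Sf$, say $M\cong N$ and $(\rho,R)\in\Sf(N)\setminus\Sf(M)$. We use the test of~\cite{Val95,Val13}, with the empty output alphabet. The root has $\tau/\tau$-edges to a looping node and to a path that reads $\rho$. All nodes of the path except the last are looping. The last has a $b/\tau$-edge to a looping node for each $b\in R$. Then $T[M]\doteq\LL$ and $T[N]\doteq\BL$, so $\LL\cong\BL$. Hence $P\doteq P\pp\BL\cong P\pp\LL$ for every $P$ of level at least 2.

Now let $j=3$, or let $j=2$ and $\Sf$ be preserved. Any two related LTSs of level $j$ form a $j$-pair. There are three cases.
\begin{itemize}
\item If $\Tr$ is not kept, let $i_j=\no$. Row $\Tr$ gives $\Div=\Sigma^*$ and $\Inf=\Sigma^\omega$.
\item If $\Tr$ is kept but $\Inf$ is not, let $i_j=\Tr$. Row $\Inf$ makes every limit an infinite trace.
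\item If both are kept, let $i_j=\Inf$.
\end{itemize}
The stable failures are untouched. So LTSs of level $j$ are related if and only if they agree on $(\no,\Sf,i_j)$.

If $\Sf$ is preserved, let $\pi_j=(\no,\Sf,i_j)$ for $j=2,3$. Otherwise let $\pi_2=\pi_3=(\no,\no,i_3)$. This proves Theorem~\ref{T:two} for $j\geq2$.

\subsection{When levels are fused}

For $j\leq1$, we say that level $j$ is \emph{fused} if $P\cong P\pp\BL$ for every $P$ of level at least $j$. In that case let $\pi_j=\pi_2$. If $L$ has level $j$ and $L'$ has level at least $j$, then $L\cong L'$ holds if and only if $L\pp\BL\cong L'\pp\BL$. Since $L\pp\BL$ has level 2, this holds if and only if $L$ and $L'$ agree on $\pi_2$. So the theorem holds for fused levels. If level 0 is fused, then so is level 1.

\begin{lemma}\label{L:fuse}
If level 0 is not fused, then every LTS related to one of level 0 has level 0, and $\minD$, $\anT$, and $\anI$ are kept at level 0. If level 1 is not fused, then every LTS related to one of level 1 has level 1, and $\Tr$ and $\Div$ are kept at level 1.
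\end{lemma}
\begin{proof}
Suppose that an LTS of level 0 is related to one of a higher level. Blocking and hiding all actions gives $\DL\cong\BL$ or $\DL\cong\LL$. In the latter case $\BL\doteq\BL\pp\DL\cong\BL\pp\LL\doteq\LL\cong\DL$. So $\DL\cong\BL$, and level 0 is fused.

Now let level 0 not be fused, and let $M\cong N$ have level 0. If their $\minD$ sets differ, take a shortest $\rho$ in the symmetric difference, say $\rho\in\minD(N)$. No prefix of $\rho$ is in $\Div(M)$. The tester that just reads $\rho$ leaves $M$ at level 0 but not $N$, which is impossible. So $\minD$ is kept. An element of $\anT(N)\setminus\anT(M)$ or $\anI(N)\setminus\anI(M)$ therefore has no prefix in $\Div(M)$ and cannot be executed by $M$. Reading it, and ending at a looping node in the finite case, gives the same contradiction.

Let level 1 not be fused, so that neither is level 0. Suppose that $M\cong N$, that one of them has level 1, and that they differ on $\Tr$ or $\Div$. Both have level at least 1. We derive a contradiction from the following remark. If some $\rho$ is a nondivergent trace of $M$ but not of $N$, and $P$ has level at least 1 and $\Sigma(P)\cap\Gamma=\emptyset$, then $P$ is related to an LTS of level at least 2. To see this, let $T$ read $\rho$ via looping nodes and then behave like $P$. Then $T[M]\doteq P$, while every trace of $T[N]$ is divergent.

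Let $a\notin\Gamma$ and $P_a=\LL\sqcap a.\DL$. If $M$ and $N$ have different nondivergent traces, the remark relates $P_a$ to an LTS $K_a$ of level at least 2. Otherwise they form a 1-pair with different traces, and row $\Tr$ does the same. Given any $P$ of level at least 1, choose $a\notin\Sigma(P)$ and apply the remark to $P_a\cong K_a$. We get $P\cong K$ with $K\doteq K\pp\BL$. Hence $P\pp\BL\cong K\pp\BL\doteq K\cong P$, and level 1 is fused.
\end{proof}

\subsection{When traces and divergences are kept}\label{S:kept}

Let $j\leq1$, let level $j$ not be fused, and let $\Tr$ and $\Div$ be kept at level $j$. By Lemma~\ref{L:fuse}, this covers what remains of $j=1$. Any two related LTSs of level $j$ form a $j$-pair.

First, $\eanI$ is kept. Otherwise there is a $j$-pair with some $\xi\in\eanI(N)\setminus\Inf(M)$. Let $P$ be $U\sqcap a.\DL$ if $j=1$ and $c.(U\sqcap a.\DL)$ if $j=0$, over fresh actions. Let $\sigma$ be its only divergent trace. Build a tester as in Lemma~\ref{L:add}, with the probe for $\kappa$ and one more guarded probe. This probe writes $\sigma$, reads $\xi$ beyond its last divergent prefix, writes $a$, and reads the rest of $\xi$. Then $T[M]\doteq P$, while $T[N]$ has level $j$ and the additional divergence $\sigma a$. This contradicts the keeping of $\Div$.

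At level 0 we have $\onF=\Sf$ and $\onI=\Inf$. At level 1 we have $\anF=\sanF=\emptyset$. Let $\pi_j=(\Div,f,i)$ be the greatest profile whose sets are kept, among the classical profiles if $j=0$ and among the inner ones if $j=1$. It exists because the only incomparable values $\anF$ and $\snF$ have the join $\anF{+}\snF$.

Related LTSs of level $j$ have the same divergences. So each set of failures or infinite traces that is not kept provides a witness for the row of the same name. Apply all these rows to $P$, one after another. This does not change $\Tr$ or $\Div$. The kept sets are closed downwards in the orders of Section~\ref{S:list}, so the failures of the result at a trace $\sigma$ are as follows.
\begin{enumerate}
\item All prefixes of $\sigma$ are divergent. The failures are unchanged if $\Sf$ is kept, and otherwise all $(\sigma,A)$ are present.
\item $\sigma$ is divergent and has a nondivergent prefix. The same holds with $\onF$ in place of $\Sf$.
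\item $\sigma$ is nondivergent and has a divergent prefix. The failures are unchanged if $\nF$ is kept, and all are present if $\snF$ is not kept. In the remaining case, $(\sigma,A)$ is present if and only if $(\sigma,A\setminus D_\sigma)\in\snF(P)$.
\item $\sigma\in\anT(P)$. The same holds as in 3, with $\anF$ and $\sanF$ in place of $\nF$ and $\snF$.
\end{enumerate}

The limits also fall into four classes. In the first, all prefixes are divergent. In the second, almost all but not all are. In the third, infinitely many are and infinitely many are not. In the fourth, finitely many are. The infinite traces in these classes are unchanged if $\Inf$, $\onI$, $\aenI$, or $\eanI$, respectively, is kept. Otherwise the whole class is present.

So the result is determined by the sets of $\pi_j$. Without renaming we omit rows $\nF$ and $\anF$ and use Lemma~\ref{L:move} for the others. The failures in the ``remaining case'' of 3 and 4 are then unchanged, and the result is determined by the sets of $\pi_j^+$.

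\subsection{When only minimal divergences are kept}

It remains to treat a level 0 that is not fused and at which $\Tr$ or $\Div$ is not kept. By Lemma~\ref{L:fuse}, we may let $\pi_0$ be the greatest profile with $d=\minD$ whose sets are kept.

If $\Tr$ is not kept, apply row $\Tr$ to $P$. Otherwise apply row $\Div$. In the result, a trace is divergent if and only if it extends an element of $\minD(P)$. Its traces are those of $P$ if $\Tr$ is kept. If not, they are determined by the alphabet, $\anT(P)$, and $\minD(P)$, and the infinite traces are determined by the alphabet, $\anI(P)$, and $\minD(P)$.

Only cases 2 and 4 of Subsection~\ref{S:kept} now occur, and each limit has either no or almost all prefixes divergent. In a 0-pair, $\varepsilon$ is calm and the two LTSs have the same $\minD$. Hence, if $\Sf$, $\anF$, $\sanF$, or $\Inf$ is not kept, it provides a witness for row $\onF$, $\anF$, $\sanF$, or $\onI$, respectively. Applying these rows gives, as above, an LTS that is determined by the sets of $\pi_0$. If row $\anF$ is omitted, it is determined by those of $\pi_0^+$. This completes the proof of Theorem~\ref{T:two}.\qed

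\subsection{The profiles form a chain}

\begin{proof}[Proof of completeness in Theorem~\ref{T:main}]
Let ``$\cong$'' be a static congruence. By Theorem~\ref{T:two}, only $\pi_0\geq\pi_1\geq\pi_2\geq\pi_3$ remains to be shown. We use Lemma~\ref{L:sep} three times.

If $L$ and $L'$ have level 1 and agree on $\pi_0$, then $c.L$ and $c.L'$ agree on $\pi_0$ for a fresh $c$. So $c.L\cong c.L'$. Hiding $c$ gives $L\cong L'$, so $L$ and $L'$ agree on $\pi_1$. Thus $\pi_0\geq\pi_1$.

If they have level 1 and agree on $\pi_1$, then $L\pp\BL\cong L'\pp\BL$. So these agree on the base profile $\pi_2$, and hence so do $L$ and $L'$. Thus $\pi_1\geq\pi_2$.

If they have level 2 and agree on $\pi_2$, then $L\pp\LL\cong L'\pp\LL$. So they agree on the $i$-component of $\pi_3$. The $f$-components of $\pi_2$ and $\pi_3$ are equal. Thus $\pi_2\geq\pi_3$.
\end{proof}

\begin{corollary}[Valmari~\cite{Val13}]\label{C:39}
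The congruences for all four operators that are implied by ``$\doteq$'' and preserve $\Sigma$ are the agreements on the 39 classical profiles.
\end{corollary}
\begin{proof}
These are congruences by Lemma~\ref{L:profile}, and distinct by Lemma~\ref{L:sep}. Any such congruence is the relation of a scheme, so it is implied by agreement on $\pi_0$. Conversely, $L\cong L'$ implies $c.L\cong c.L'$. These have level 0, so $L$ and $L'$ agree on $\pi_0$.
\end{proof}

\section{When the Alphabet Is Not Preserved}\label{S:noSigma}

With prefix, only the total relation fails to preserve $\Sigma$~\cite[Theorem~1]{Val13}. Without prefix there are more such congruences, but each has just one class in which alphabets vary.

\begin{theorem}\label{T:noSigma}
The static congruences that are implied by ``$\doteq$'' and do not preserve $\Sigma$ correspond one-to-one to the schemes whose $\pi_3$ has $i=\no$. The congruence is obtained from the relation of the scheme by merging all classes that contain an LTS of level 3.
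\end{theorem}
\begin{proof}
In such a scheme, all LTSs of level 3 with the same alphabet are related. So merging does not affect pairs with equal alphabets. The merged class is closed under static operators, because level 3 is. Hence the result is a static congruence, and it determines the scheme.

Conversely, let $M\cong N$ and $a\in\Sigma(M)\setminus\Sigma(N)$. Composing with $\Run(\{a\})$ does not change $M$, so $N\cong M\cong N\pp\Run(\{a\})$. Hiding $a$ yields
\begin{equation}\label{E:alpha}
N\cong N\pp\LL .
\end{equation}
Composing with $\Stop(\{z\})$ for a fresh $z$, and then renaming $z$ to $a$, does not change $M$ either. So also $N\cong N\pp\Stop(\{a\})$.

Take these three equivalents $N$, $N\pp\Run(\{a\})$, and $N\pp\Stop(\{a\})$. Compose them with $\LL\pp\Stop(\Sigma(N))$, hide $\Sigma(N)$, and rename $a$ to all elements of a nonempty set $A$. This gives $\LL\cong\LL\pp\Run(A)\cong\LL\pp\Stop(A)$, which is trivial for $A=\emptyset$. For $L$ of level 3 with the alphabet $A$, it follows that
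\[
L\doteq L\pp\LL\pp\Run(A)\cong L\pp\LL\pp\Stop(A)\doteq\LL\pp\Stop(A)\cong\LL .
\]
Thus level 3 lies within one class. By \eqref{E:alpha}, no other class contains two different alphabets. The restriction of ``$\cong$'' to pairs with equal alphabets is a static congruence. By Theorem~\ref{T:main} it is the relation of a scheme, and its $\pi_3$ must have $i=\no$.
\end{proof}

If such a congruence is also preserved by prefix, then $c.M\cong c.N$ puts an LTS of level 0 into the merged class. This forces $\pi_0=\pi_3=(\no,\no,\no)$, so the congruence is total. Together with Corollary~\ref{C:39}, this gives the 40 congruences of~\cite{Val13}.

\section{When Initial Stability Is Preserved}\label{S:stab}

In this section the top of the region is ``$\sdoteq$''. Let $\theta$ be a classical profile. Let ``$\approx$'' be a static congruence that is implied by agreement on $\theta$, and hence by ``$\doteq$''. The relation $[\theta,\approx]$ holds between $L$ and $L'$ if and only if either
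\begin{itemize}
\item both are stable, they enable the same actions initially, and they agree on $\theta$, or
\item both are unstable and $L\approx L'$.
\end{itemize}

\begin{theorem}\label{T:stab}
The static congruences that are implied by ``$\sdoteq$'' but not by ``$\doteq$'' are precisely the relations $[\theta,\approx]$. Different pairs give different relations.
\end{theorem}
\begin{proof}
Let $I$ be the LTS with the empty alphabet that makes one $\tau$-step and stops. Then $L\pp I$ is unstable, and $L\pp I\doteq L$.

The relation $[\theta,\approx]$ is an equivalence. It is implied by ``$\sdoteq$'', but it separates $\DL$ from $I$. Static operators keep unstable LTSs unstable. Let $L$ and $L'$ be stable and related. Then $T[L]$ and $T[L']$ are both unstable, or both stable with the same initial actions. They agree on $\theta$, so they are related in either case. Thus $[\theta,\approx]$ is a static congruence. It determines ``$\approx$'' via the LTSs $L\pp I$, and it determines $\theta$ via the LTSs $c.L$.

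Conversely, let ``$\cong$'' be a static congruence implied by ``$\sdoteq$''. Suppose that it relates a stable $M$ to an unstable $N$. Then $M\pp I\cong N\pp I\sdoteq N\cong M$. Blocking and hiding all actions gives $I\cong\DL$. Hence $L\cong L\pp I$ for every $L$, and ``$\doteq$'' implies ``$\cong$''. We may therefore assume that stability is preserved.

Define $L\approx L'$ by $L\pp I\cong L'\pp I$. This is implied by ``$\doteq$'' and coincides with ``$\cong$'' on unstable LTSs. It is a static congruence, because $F(L\pp I)\sdoteq F(L)\pp I$ for each static operator $F$.

Related stable LTSs have the same alphabet. Indeed, the derivation of \eqref{E:alpha} only uses isomorphisms, and it would relate a stable LTS to an unstable one. They also have the same initial actions, because hiding $a$ destroys stability precisely when $a$ is initially enabled.

Define $L\sim L'$ by $c.L\cong c.L'$ for a fresh $c$. By renaming, the choice of $c$ is irrelevant. This equivalence preserves $\Sigma$ and is implied by ``$\doteq$''. Up to ``$\sdoteq$'', we obtain $c.T[L]$ from $c.L$ with the tester that takes $c/c$ and then acts as $T$. Call a node with a $b/b$-loop for each $b\in\Sigma(L)$ a \emph{copying node}. We obtain $c.a.L$ from $c.L$ with the tester that takes $\tau/c$, then $c/a$, and ends at a copying node. So ``$\sim$'' is a congruence for all four operators. By Corollary~\ref{C:39}, it is agreement on a classical profile $\theta$. Hiding $c$ shows that it implies ``$\approx$''.

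Finally, let $L$ and $L'$ be stable, with the same alphabet and initial actions. The tester that takes $\tau/c$ to a copying node turns $L$ into $c.L$ and $L'$ into $c.L'$, up to ``$\sdoteq$''. So $L\cong L'$ implies $L\sim L'$. For the converse, take the tester that has, for each initial action $a$, a path labelled $\tau/a$, $c/\tau$, $a/\tau$ from the root to a copying node. It turns $c.L$ into $L$ and $c.L'$ into $L'$, up to ``$\sdoteq$''. So $L\sim L'$ implies $L\cong L'$. Thus ``$\cong$'' is $[\theta,\approx]$.
\end{proof}

The relation $[\theta,\approx]$ is preserved by prefix if and only if ``$\approx$'' is agreement on $\theta$. So with all four operators the region has $40+39=79$ congruences.

\section{Counting the Congruences}\label{S:count}

\begin{theorem}\label{T:count}
Exactly 523 static congruences are implied by ``$\doteq$'', and exactly 3289 by ``$\sdoteq$''. On finite LTSs the numbers are 111 and 574.
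\end{theorem}
\begin{proof}
By Theorems~\ref{T:main} and~\ref{T:noSigma}, we must count the schemes, counting twice those whose $\pi_3$ has $i=\no$. Let $w(\pi)$ be the number of choices of $(\pi_2,\pi_3)$ with $\pi_2\leq\pi$, counted in this way. Its values are:
\begin{center}
\begin{tabular}{l|ccc}
 & $i=\no$ & $i\in\{\Tr,\aenI,\onI\}$ & $i=\Inf$\\\hline
$f\neq\Sf$ & 2 & 3 & 4\\
$f=\Sf$ & 4 & 8 & 13
\end{tabular}
\end{center}
There are three kinds of schemes.

(a) $\pi_0=\pi_1=\pi_2$. These count 13.

(b) $\pi_0$ is not base and $\pi_1=\pi_2$. Summing $w(\pi_0)$ gives $3\cdot9+25=52$ for $d=\minD$ and $6\cdot10+29=89$ for $d=\Div$, in all 141.

(c) $\pi_1$ is inner. The failure components $\no,\sanF,\anF,\snF,\anF{+}\snF,\nF,\Sf$ of $\pi_0$ allow $1,1,1,2,2,3,5$ failure components of $\pi_1$. That makes 15 choices, one of which gives $\pi_1$ the component $\Sf$. The components $\Tr,\aenI,\Inf$ of $\pi_0$ allow $1,2,4$ components of $\pi_1$. That makes 7 choices, one of which gives $\pi_1$ the component $\Inf$. Summing $w(\pi_1)$ gives $14\cdot6\cdot3+14\cdot4+6\cdot8+13=369$.

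The total is $13+141+369=523$.

Agreement on a classical $\theta$ implies the congruence of a scheme if and only if $\theta\geq\pi_0$. One direction holds because the chain descends, and the other by Lemma~\ref{L:sep}. So for Theorem~\ref{T:stab} we count again, weighting each scheme by the number of classical $\theta\geq\pi_0$. The seven failure components above have $7,6,4,4,3,2,1$ classical values at or above them, and $\Tr,\aenI,\Inf$ have $3,2,1$.

(a) Summing $w(\theta)$ over all classical $\theta$ gives $9+25+141=175$.

(b) For $d=\minD$ and $i=\no,\Tr,\Inf$, the weights are $(33,29,11)$, $(27,24,9)$, $(18,16,6)$, and $(6,5,2)$ when $f$ is $\no$, $\sanF$, $\anF$, and $\Sf$, respectively. This gives $78\cdot2+69\cdot3+26\cdot4+6\cdot4+5\cdot8+2\cdot13=557$. For $d=\Div$ we get $26\cdot(9+6+4)+(24+16+13)=547$.

(c) The 15 and 7 choices now weigh 42 and 11, and the two exceptional choices weigh 1 each. This gives $41\cdot10\cdot3+41\cdot4+10\cdot8+13=1487$.

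These add up to 2766, and $523+2766=3289$.

\emph{Finite LTSs.} By K\"onig's lemma, every limit of a finite LTS is an infinite trace. So only $i\in\{\no,\Tr\}$ is needed, and the rows and arguments on infinite traces disappear. All LTSs in the remaining arguments are finite, except the testers of Lemma~\ref{L:add}, which may have infinitely many probes.

To make these finite, attach the following data to each probe node: the sequence read so far, the set of states of $P$ that the written sequence leads to, and whether the written sequence has a divergent prefix and whether it has a nondivergent one. Leave the probe for $\kappa$ alone. Among the other probes, identify non-last nodes that have the same data. Also identify last nodes that have the same data and, on rows $\nF$ and $\anF$, the same $s$, together with the parts attached to them. Finitely many nodes remain.

The data are updated deterministically along edges, so they are correct for every path of the new tester. They determine safety, and they determine that what is added at a last node belongs to the additions of the row. A new infinite path reads only finitely much and writes a limit of $P$, which is already in $\Inf(P)$. So Lemma~\ref{L:add} holds with a finite tester.

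With $i\in\{\no,\Tr\}$, the three kinds of schemes count $8$, $27+26$, and $14\cdot3+8$, in all 111. The weighted counts are $17+53$, $176+86$, and $41\cdot3+8$, in all 463. Finally, $111+463=574$.
\end{proof}

\section{When Another Operator Is Missing}\label{S:missing}

We now show that action prefix was the only dispensable operator.

\begin{theorem}\label{T:missing}
Take the four operators, and either drop parallel composition, drop hiding, or restrict renaming to functional renaming. In each case, infinitely many congruences are implied by ``$\doteq$'' and preserve $\Sigma$, and they differ already on finite LTSs.
\end{theorem}
\begin{proof}
Without hiding, compare the alphabets and the traces of length at most $n$. Without parallel composition, compare the alphabets and the scattered subwords of length at most $n$ of traces. In both cases, the set compared for the result of each remaining operator is determined by the alphabets and the sets compared for its arguments. The LTSs $a^n.\DL$ and $a^{n+1}.\DL$ over $\{a\}$ are related for $n$ but not for $n+1$.

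For functional renaming, let $\nF_n(L)$ consist of those $(\sigma,A)\in\nF(L)$ for which at most $n$ positions of $\sigma$ carry an action of $A\cap D_\sigma$. Let $L\cong_nL'$ if and only if $L$ and $L'$ agree on $(\Div,\no,\Inf)$ and $\nF_n(L)=\nF_n(L')$. By Lemma~\ref{L:profile}, only the transfer of failures needs checking.

For each of the testers for parallel composition, hiding, and functional renaming, there is a function $\varphi$ such that every edge that reads $b$ has the label $b/\varphi(b)$. Let $(\sigma,A)\in\nF_n(T[L])$ stem from $(\rho,R)\in\nF(L)$, as in the proof of Lemma~\ref{L:profile}. Let $b\in R$ and $\rho b\in\Div(L)$. Since $\sigma$ is nondivergent, \eqref{E:star} shows that $\varphi(b)$ is visible and belongs to $A\cap D_\sigma$. Every occurrence of $b$ in $\rho$ produces its own occurrence of $\varphi(b)$ in $\sigma$. So $(\rho,R)\in\nF_n(L)=\nF_n(L')$, and $(\sigma,A)\in\nF_n(T[L'])$ follows.

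For prefix, $(a\sigma,A)\in\nF_n(a.L)$ implies $(\sigma,A\cap\Sigma(L))\in\nF_n(L)$, and the same conclusion follows. So each ``$\cong_n$'' is a congruence.

The LTSs $b^{n+1}.b.\LL$ and $b^{n+1}.(b.\LL\sqcap\DL)$ differ only by the failure $(b^{n+1},\{b\})$. They are related by ``$\cong_n$'' but not by ``$\cong_{n+1}$''.
\end{proof}

Each ``$\cong_n$'' lies between agreement on $(\Div,\nF,\Inf)$ and agreement on $(\Div,\snF,\Inf)$. So the gap between $\pi_j^+$ and $\pi_j$ in Theorem~\ref{T:two} cannot be closed.

\section{Conclusion}\label{S:concl}

A linear-time congruence for the static operators is given by a descending chain of four profiles, one for each level of divergence. If it does not preserve the alphabet, it also merges the classes that meet the last level. If it preserves initial stability, it has one more profile at the top of the chain. Requiring action prefix collapses the chain to a single profile, which explains the 40 congruences of~\cite{Val13}.

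Among the subsets of the four operators, exactly those that contain the three static operators yield a finite list. For parallel composition and hiding alone, infinitely many alphabet-preserving congruences arise, and they all arise from refusals of actions that would complete a divergence trace. An exact description of these congruences is left open, as is that of the congruences for these two operators that do not preserve the alphabet.

\end{document}
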